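\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\wt}{\widetilde}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}

\title{Growth estimates for entire minimal graphs in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We will determine how fast an entire minimal graph $\Sigma$ in the Heisenberg space $\Nil(\tau)$ grows. A sharp Harnack inequality for its angle function will show that its height is at most quadratic, which lowers the known cubic bound to the optimal one. We will then prove that $\Sigma$ has a unique tangent cone at infinity, and list the cones that occur. It will follow that the intrinsic, extrinsic and cylindrical area growths of $\Sigma$ are always exactly cubic, and we will compute the three leading coefficients.
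\end{abstract}

\maketitle

\section{Introduction}

\noindent The Heisenberg space $\Nil(\tau)$ carries a very large family of entire minimal graphs. Fern\'andez and Mira~\cite{FM} solved the Bernstein problem in this space by parametrizing them with holomorphic quadratic differentials, and Daniel and Hauswirth~\cite{DH} proved that they are the only complete minimal surfaces transverse to the fibers. These graphs also account, through Daniel's correspondence~\cite{Dan}, for the entire graphs with mean curvature $\frac12$ in $\Hy^2\times\R$. The classification is conformal, however, and it does not tell what a graph looks like at large scale.

We will fix $\tau>0$ and model $\Nil(\tau)$ as $\R^2\times\R$ with the metric
\[
|\df x|^2+\bigl(\df z-\tau\langle Jx,\df x\rangle\bigr)^2,\qquad J(x_1,x_2)=(-x_2,x_1).
\]
Throughout the paper, $\Sigma$ will be the minimal graph $z=u(x)$ of a function $u\in C^\infty(\R^2)$, and $\nu>0$ its angle function, i.e., the vertical component of the upward unit normal. We will denote by $A_{\rm int}(R)$, $A_{\rm ext}(R)$ and $A_{\rm cyl}(R)$ the areas of the parts of $\Sigma$ that lie in an intrinsic ball, an ambient ball and a vertical cylinder of radius $R$, respectively, all centered at $(0,u(0))$.

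Manzano and Nelli~\cite{MN} studied the growth of these quantities. They proved that $\frac1\nu$ grows at most quadratically and $u$ at most cubically in $|x|$, that $A_{\rm int}$ and $A_{\rm ext}$ are at most cubic in $R$, and that $A_{\rm cyl}$ is between cubic and quartic. The explicit examples have at most quadratic height and exactly cubic area, and their work leaves open whether all entire minimal graphs behave in this way. The area problem is tied to the study of stable surfaces with quadratic area growth in~\cite{MPR}. The best lower bound for $A_{\rm int}$ that we know of is very recent: Manzano~\cite{Man26} has shown that no entire minimal graph has quadratic area growth or finite total curvature, thereby confirming a conjecture.

We will solve both the height and the area problems. The idea comes from Manzano's estimates~\cite{Man13} for graphs with constant mean curvature $H$ in $M\times\R$, which develop a technique of Payne and Philippin~\cite{PP} and Ros and Rosenberg~\cite{RR}. If $c>-4H^2$ is a lower bound for the curvature of $M$, one adds to the height $h$ a function $g_m(\nu)$ with
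\[
g_m'(t)=\frac{4mH}{4H^2+c(1-t^2)}.
\]
The sum is constant on a rotational example for $m=1$, and on a translation invariant one for $m=\frac12$. Its normal derivative along a level curve measures the curvature of that curve, and the resulting bounds on $\nu$ can be integrated to estimate lengths. In the limit case $c=-4H^2$, not treated in~\cite{Man13}, the sum becomes $h-\frac{m}{H\nu}$. We will use this expression with $m=\frac12$ and $H=\tau$, after replacing $h$ by the height of the spacelike surface dual to $\Sigma$.

Theorems~\ref{thm:harnack}, \ref{thm:cone} and~\ref{thm:area} will establish the following for every entire minimal graph:
\begin{itemize}
\item The angle function satisfies the sharp inequality
\[
\left|\frac{\nu(x)}{\nu(y)}-\frac{\nu(y)}{\nu(x)}\right|\leq2\tau|x-y|,\qquad x,y\in\R^2.
\]
Hence $\frac1\nu$ grows at most linearly and $u$ at most quadratically.
\item As $R\to\infty$, the functions $R^{-2}u(Rx)$ converge to an explicit piecewise quadratic function $u_L$, determined by a closed set $L\subset\Sp^1$ with at least two points. All such sets occur. Up to a quarter turn, $L$ is the set of horizontal limits of the unit normal of $\Sigma$.
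\item The three areas, divided by $R^3$, have positive finite limits that depend only on $L$. In particular,
\[
\lim_{R\to\infty}\frac{A_{\rm int}(R)}{R^3}=\frac\tau3\,P(L),
\]
where $P(L)\in(0,2\pi]$ is the perimeter of the convex hull of $L$.
\end{itemize}
The last formula rests on the length estimates of Section~\ref{sec:length}. It also gives the exact growth of the total curvature, and it extends to entire graphs with critical mean curvature in the other spaces $\E(\kappa,\tau)$ (Corollaries~\ref{cor:curvature} and~\ref{cor:critical}).

Let us point out three further debts. The use of Lee's duality~\cite{Lee} to obtain growth estimates is due to Manzano and Nelli~\cite{MN}. The set $L$ was introduced, for spacelike surfaces, by Treibergs~\cite{Tre} and Choi and Treibergs~\cite{CT}. Finally, the graphs of the functions $u_L$ are among the area-minimizing cones of the sub-Riemannian Heisenberg group described by Nicolussi Golo and Ritor\'e~\cite{NR}, although we will not need this property.

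\section{Invariant graphs and cones in $\Nil(\tau)$}\label{sec:examples}

\noindent This section contains the formulas and the model surfaces that will be needed later. We will identify $\Sigma$ with $\R^2$ by vertical projection. The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$, $D$, $\Delta$ and $\Div$ will always refer to the Euclidean metric of $\R^2$.

\subsection{The dual spacelike graph}\label{sec:dual}
Let $G=Du-\tau Jx$ and $W=\sqrt{1+|G|^2}$. The metric of $\Sigma$ is $\df s^2=|\df x|^2+\langle G,\df x\rangle^2$, its area element is $W\df x$, and $\nu=\frac1W$. Minimality means that $\Div(G/W)=0$, so there is a function $v$, unique up to a constant, such that
\[
Y:=JG=JDu+\tau x=W\,Dv.
\]
It follows that $|Y|^2=W^2-1$ and
\begin{equation}\label{eq:dual}
W=\frac1{\sqrt{1-|Dv|^2}},\qquad \Div(WDv)=2\tau,\qquad Du=J(\tau x-WDv).
\end{equation}
Thus the graph $S$ of $v$ is a spacelike surface with constant mean curvature $\tau$ in Minkowski space $\Lo^3$, with position vector $X=(x,v)$ and future unit normal $N=(Y,W)$. Conversely, each entire spacelike solution $v$ of the second equation in~\eqref{eq:dual} defines an entire minimal graph by means of the third one. This is Lee's duality~\cite{Lee}. Since $\langle G,\df x\rangle^2+\langle Y,\df x\rangle^2=|Y|^2|\df x|^2$, we have
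\begin{equation}\label{eq:metric}
\df s^2=W^2\bigl(|\df x|^2-\df v^2\bigr).
\end{equation}
In particular, $|\df x|^2\leq\df s^2\leq W^2|\df x|^2$, and a curve tangent to $Dv$ has the same length in $\Sigma$ as in $\R^2$.

We will use two classical results on entire spacelike graphs with constant mean curvature $\tau>0$ in $\Lo^3$.
\begin{itemize}
\item[(A)] Such a graph is complete (Cheng and Yau~\cite{CY}), and the function $v$ that defines it is convex (Treibergs~\cite{Tre}).
\item[(B)] For any closed set $L\subset\Sp^1$ with at least two points, there is one such graph with $\lim_{R\to\infty}v(Rx)/R=\max_{\theta\in L}\langle\theta,x\rangle$ for all $x\in\R^2$ (see~\cite{Tre,CT}).
\end{itemize}

Given $x_0\in\R^2$, let us move $S$ by an isometry of $\Lo^3$ that sends $X(x_0)$ to the origin and $N(x_0)$ to $(0,0,1)$. The new surface is complete, and its projection to $\R^2$ does not decrease lengths, so this projection is a covering map and hence a diffeomorphism. We thus get another entire solution $\wt v$, which we will call the \emph{normalization of $v$ at $x_0$}. It is convex by~(A), so $\wt v\geq\wt v(0)=0$. If $\wt x$ is the point corresponding to $x$, the invariance of the Lorentzian product gives
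\begin{equation}\label{eq:normalization}
\begin{aligned}
\wt v(\wt x)&=W(x_0)\bigl(v(x)-v(x_0)\bigr)-\langle Y(x_0),x-x_0\rangle,\\
\wt W(\wt x)&=W(x_0)W(x)-\langle Y(x_0),Y(x)\rangle,\\
|\wt x|^2-\wt v(\wt x)^2&=|x-x_0|^2-\bigl(v(x)-v(x_0)\bigr)^2.
\end{aligned}
\end{equation}

\subsection{Invariant graphs}\label{sec:invariant}
The following examples belong to the families in~\cite{FMP}, and can be checked directly from~\eqref{eq:dual}.
\begin{itemize}
\item The umbrella $u=0$ is rotationally invariant. It has $W=\sqrt{1+\tau^2|x|^2}$, and its dual is the hyperboloid $v=\frac{W}{\tau}$.
\item For $0<\alpha<\pi$, the graph of
\[
u=\tau x_1x_2-\cot\alpha\int_0^{x_2}\sqrt{1+4\tau^2t^2}\,\df t
\]
is invariant under a $1$-parameter group of translations. In this case
\[
W=\frac{\sqrt{1+4\tau^2x_2^2}}{\sin\alpha},\qquad v=x_1\cos\alpha+\frac{\sin\alpha}{2\tau}\sqrt{1+4\tau^2x_2^2}.
\]
For $\alpha=\frac\pi2$ we get the saddle $u=\tau x_1x_2$, on which $v=\frac W{2\tau}$.
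\end{itemize}
Hence $v-\frac{m}{\tau\nu}$ is constant on the umbrella for $m=1$ and on the saddle for $m=\frac12$.

\subsection{Invariant graphs under dilations}\label{sec:cones}
Let $L\subset\Sp^1$ be a closed set with at least two points, and let
\[
V_L(x)=\max_{\theta\in L}\langle\theta,x\rangle,\qquad \Gamma_L=\{r\theta:r\geq0,\ \theta\in L\}.
\]
The components of $\Sp^1\smallsetminus L$ will be called \emph{gaps}. A gap with midpoint $b$ and length $2\alpha\in(0,2\pi)$ has endpoints $\theta_\pm=\cos\alpha\,b\pm\sin\alpha\,Jb$. Its bisector $\{sb:s>0\}$ splits the sector over it into two open half-sectors
\[
Q_\pm=\{sb+\ell\theta_\pm:s>0,\ \ell>0\}.
\]
The function $V_L$ is differentiable away from the origin and the bisectors, with $DV_L=x/|x|$ on $\Gamma_L$ and $DV_L=\theta_\pm$ on $Q_\pm$. We define three more functions on $\R^2$ by
\[
\begin{array}{llll}
u_L=0,&w_L=\tau|x|,&\delta_L=|x|&\text{on }\Gamma_L,\\[2pt]
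u_L=\pm\tau s\ell\sin\alpha,\quad&w_L=2\tau\ell,\quad&\delta_L=s+\ell\quad&\text{at }sb+\ell\theta_\pm\ (s>0,\ \ell\geq0).
\end{array}
\]
The graph of $u_L$ is a cone, in the sense that it is invariant under the dilations $(x,z)\mapsto(Rx,R^2z)$. It is the umbrella if $L=\Sp^1$, and the saddle if $L=\{(0,\pm1)\}$.

A point of $Q_\pm$ with norm $r$ that makes an angle $\beta$ with $b$ has coordinates $s=r\frac{\sin(\alpha-\beta)}{\sin\alpha}$ and $\ell=r\frac{\sin\beta}{\sin\alpha}$, and the Euclidean area element is $\sin\alpha\,\df s\,\df\ell$. Let $2\alpha_i$ be the lengths of the gaps, $2\alpha_*$ the largest of them (zero if $L=\Sp^1$), and $|L|$ the Lebesgue measure of $L$. Elementary computations in each half-sector yield
\begin{align}
\max_{|x|\leq1}|u_L|&=\frac\tau2\tan\frac{\alpha_*}2,\label{eq:max}\\
\int_{\{|x|<1\}}w_L&=\frac\tau3\Bigl(|L|+4\sum_i\tan\frac{\alpha_i}2\Bigr),\label{eq:cyl}\\
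\int_{\{\delta_L<1\}}w_L&=\frac\tau3\Bigl(|L|+2\sum_i\sin\alpha_i\Bigr)=\frac\tau3P(L).\label{eq:int}
\end{align}
Here $P(L)$ is the perimeter of $\conv L$, the perimeter of a segment being twice its length.

\section{Gradient and height estimates}\label{sec:gradient}

\noindent Following~\cite{Man13}, we will work with the function that is constant on the translation invariant model, namely
\[
\psi=v-\frac1{2\tau\nu}=v-\frac W{2\tau}.
\]
We first compute its derivative across the level curves of $v$. We have $DW=W^3D^2v\,Dv$, so the second equation in~\eqref{eq:dual} reads
\begin{equation}\label{eq:pde}
W\Delta v+W^3D^2v(Dv,Dv)=2\tau.
\end{equation}
Let us multiply it by $|Dv|^2$, and use $|Dv|^2\Delta v=D^2v(Dv,Dv)+D^2v(JDv,JDv)$ together with $W+W^3|Dv|^2=W^3$. We obtain
\[
2\tau|Dv|^2=\langle DW,Dv\rangle+W\,D^2v(JDv,JDv),
\]
that is,
\begin{equation}\label{eq:psi}
\langle D\psi,Dv\rangle=\frac W{2\tau}\,D^2v(JDv,JDv)\geq0.
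\end{equation}
At a regular point of $v$, the factor $D^2v(JDv,JDv)$ is $|Dv|^3$ times the curvature of the level curve. In~\cite{Man13} the sign of the normal derivative of $\psi$ is used to bound such a curvature. Here the sign of the curvature is known from~(A), and we will use it to bound $\psi$.

\begin{lemma}\label{lem:psi}
If $v\geq0$ on $\R^2$, then $W\leq1+2\tau v$.
\end{lemma}

\begin{proof}
Given $x\in\R^2$, let $\gamma$ solve $\gamma'=-Dv(\gamma)$ with $\gamma(0)=x$. It exists for all $t\geq0$ because $|Dv|<1$. As $v\geq0$, we have $\int_0^\infty|Dv(\gamma)|^2\df t\leq v(x)$, so $W(\gamma(t_n))\to1$ for some sequence $t_n\to\infty$. By~\eqref{eq:psi}, $\psi\circ\gamma$ is non-increasing. Therefore
\[
\psi(x)\geq\psi(\gamma(t_n))\geq-\frac{W(\gamma(t_n))}{2\tau}\longrightarrow-\frac1{2\tau}.\qedhere
\]
\end{proof}

The function $v$ need not be bounded from below, but all its normalizations are. Let $x_0,x_1\in\R^2$, write $W_i=W(x_i)$ and $Y_i=Y(x_i)$, and put $q=W_0W_1-\langle Y_0,Y_1\rangle-1$. If we apply Lemma~\ref{lem:psi} to the normalizations at $x_0$ and at $x_1$, then~\eqref{eq:normalization} gives
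\begin{align*}
q&\leq2\tau\bigl(W_0(v(x_1)-v(x_0))-\langle Y_0,x_1-x_0\rangle\bigr),\\
q&\leq2\tau\bigl(W_1(v(x_0)-v(x_1))+\langle Y_1,x_1-x_0\rangle\bigr).
\end{align*}
We add $W_1$ times the first inequality to $W_0$ times the second one. The values of $v$ cancel, and we are left with an inequality on $\Sigma$ alone:
\begin{equation}\label{eq:twopoint}
(W_0+W_1)\,q\leq2\tau\langle W_0Y_1-W_1Y_0,\,x_1-x_0\rangle.
\end{equation}

\begin{theorem}\label{thm:harnack}
Let $\Sigma\subset\Nil(\tau)$ be the entire minimal graph of a function $u$. Then, for all $x_0,x_1\in\R^2$,
\begin{equation}\label{eq:harnack}
\left|\frac{\nu(x_0)}{\nu(x_1)}-\frac{\nu(x_1)}{\nu(x_0)}\right|\leq2\tau|x_1-x_0|.
\end{equation}
Consequently, for all $x,x_0\in\R^2$,
\begin{equation}\label{eq:growth}
W(x)\leq W(x_0)\bigl(1+2\tau|x-x_0|\bigr),\qquad |u(x)-u(0)|\leq W(0)\bigl(|x|+\tau|x|^2\bigr).
\end{equation}
Furthermore, if $Du(0)=0$, then $|Du(x)|\leq\tau|x|$ and $|u(x)-u(0)|\leq\frac\tau2|x|^2$.
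\end{theorem}

\begin{proof}
We may suppose that $W_0\neq W_1$. From $|Y_i|^2=W_i^2-1$ and the definition of $q$ we get
\[
|W_0Y_1-W_1Y_0|^2=2W_0W_1q-(W_1-W_0)^2\leq\frac{(W_0W_1q)^2}{(W_1-W_0)^2}.
\]
The equality shows that $q>0$. Hence~\eqref{eq:twopoint} and the Cauchy--Schwarz inequality imply $|W_1^2-W_0^2|\leq2\tau W_0W_1|x_1-x_0|$, which is~\eqref{eq:harnack}.

The first estimate in~\eqref{eq:growth} follows because $t-1\leq t-\frac1t$ for $t\geq1$. The second one follows by integrating along rays, since the radial derivative of $u$ is $\langle G,x/|x|\rangle$ and $|G|<W$.

If $Du(0)=0$, we take $x_0=0$ in~\eqref{eq:twopoint}. Then $Y_0=0$, $W_0=1$ and $q=W_1-1$, so $|Y|^2\leq2\tau\langle Y,x\rangle$ at every point. This is the same as $|\tau x-Y|\leq\tau|x|$, and $|Du|=|\tau x-Y|$ by~\eqref{eq:dual}.
\end{proof}

\begin{remark}
The saddle $u=\tau x_1x_2$ shows that the theorem is sharp. It gives equality in~\eqref{eq:harnack} at the points $(0,\frac a{2\tau})$ and $(0,\frac1{2\tau a})$ for every $a>0$. It also satisfies $|Du|=\tau|x|$ everywhere, and $|u|=\frac\tau2|x|^2$ along the diagonals.
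\end{remark}

\section{Further height estimates}\label{sec:cone}

\noindent Theorem~\ref{thm:harnack} provides the compactness needed to look at $\Sigma$ from far away, and we will now identify what is seen. For $R\geq1$, let
\[
u_R(x)=\frac{u(Rx)}{R^2},\qquad v_R(x)=\frac{v(Rx)}R,\qquad w_R(x)=\frac{W(Rx)}R.
\]
By~\eqref{eq:dual} and~\eqref{eq:growth},
\begin{equation}\label{eq:rescaled}
Du_R=J(\tau x-w_RDv_R),\qquad 0<w_R\leq W(0)(1+2\tau|x|).
\end{equation}
As $v$ is convex and $1$-Lipschitz, $v_R$ converges locally uniformly, when $R\to\infty$, to the support function $V$ of a compact convex subset $C$ of the closed unit disk. Convexity also gives $Dv(\R^2)\subset C$, and $Dv_R(x)\to DV(x)$ at each point where $V$ is differentiable~\cite[Theorem~24.5]{Roc}. We will call
\[
L=C\cap\Sp^1
\]
the \emph{limit set} of $\Sigma$.

In view of~\eqref{eq:rescaled}, each sequence $R_n\to\infty$ has a subsequence along which $u_R$ converges locally uniformly to a locally Lipschitz function $U$ with $U(0)=0$, and $w_R$ converges weakly-$*$ in $L^\infty_{\rm loc}(\R^2)$ to a function $w\geq0$. Since $Dv_R\to DV$ boundedly almost everywhere, we can pass to the limit in~\eqref{eq:rescaled} and in the inequality $0<w_R(1-|Dv_R|^2)\leq\frac1R$. Thus
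\begin{equation}\label{eq:limit}
DU=J(\tau x-wDV),\qquad w\,(1-|DV|^2)=0\qquad\text{a.e.\ in }\R^2.
\end{equation}

The next lemma is known~\cite{Tre,CT}, but it follows quickly from~\eqref{eq:limit}.

\begin{lemma}\label{lem:L}
The limit set has at least two points, and $V=V_L$.
\end{lemma}

\begin{proof}
The first equation in~\eqref{eq:limit} gives $\Div(wDV)=2\tau$ in the sense of distributions, so $w$ does not vanish almost everywhere in any disk. By the second one, there is a dense set of points $x$ at which $V$ is differentiable and $|DV(x)|=1$. At these points $DV(x)\in L$ and $V(x)=\langle DV(x),x\rangle\leq V_L(x)$. As $V_L\leq V$ and both functions are continuous, $V=V_L$, i.e., $C=\conv L$. Finally, $L$ is not a single point, because $Dv(0)\in C$ and $|Dv(0)|<1$.
\end{proof}

Note that $Dv(R\theta)\to\theta$ for each $\theta\in L$. Hence $L$ is the intersection of $\Sp^1$ with the closure of the image of $Dv=JG/W$. The horizontal part of the unit normal of $\Sigma$ is $-G/W$, which explains the description of $L$ given in the introduction.

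\begin{theorem}\label{thm:cone}
Let $\Sigma\subset\Nil(\tau)$ be an entire minimal graph with limit set $L$. Then, as $R\to\infty$,
\begin{itemize}
\item[a)] $u_R\to u_L$ uniformly on compact sets,
\item[b)] $w_R\to w_L$ weakly-$*$ in $L^\infty_{\rm loc}(\R^2)$.
\end{itemize}
Moreover, every closed subset of $\Sp^1$ with at least two points is the limit set of some entire minimal graph.
\end{theorem}

\begin{proof}
The last assertion follows from~(B) and the duality. For the other two, it suffices to show that each subsequential limit $(U,w)$ as above equals $(u_L,w_L)$.

Let us consider a gap of $L$, with the notation of Section~\ref{sec:cones}. On $Q_\pm$ we have $x=sb+\ell\theta_\pm$ and $DV=\theta_\pm$. Since $\langle Jb,\theta_\pm\rangle=\pm\sin\alpha=-\langle J\theta_\pm,b\rangle$, equation~\eqref{eq:limit} becomes
\[
\frac{\partial U}{\partial\ell}=\pm\tau s\sin\alpha,\qquad \frac{\partial U}{\partial s}=\pm(w-\tau\ell)\sin\alpha\qquad\text{a.e.\ in }Q_\pm.
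\]
The first identity integrates to $U=f(s)\pm\tau s\ell\sin\alpha$, where $f(s)=U(sb)$ is the same function for both half-sectors. The second identity then reads
\[
w=2\tau\ell\pm\frac{f'(s)}{\sin\alpha}.
\]
Now $w\geq0$ on both sides of the bisector, and $\ell$ can be arbitrarily small, so $f'=0$ almost everywhere. As $f(0)=0$, we conclude that $U=u_L$ on $\overline{Q}_\pm$, and $w=w_L$ almost everywhere in $Q_\pm$.

On $\Gamma_L$ we have $DV=x/|x|$, so~\eqref{eq:limit} says that the radial derivative of $U$ vanishes almost everywhere in $\Gamma_L$. By Fubini's theorem, $U$ vanishes on the ray through $\theta$ for almost every $\theta\in L$. We have just seen that it also does when $\theta$ is an endpoint of a gap. Directions of the first kind are dense in the interior of $L$, and those of the second kind are dense in its boundary. Hence $U=0$ on $\Gamma_L$. A Lipschitz function has zero gradient almost everywhere in its zero set, so~\eqref{eq:limit} gives $w=\tau|x|$ almost everywhere in $\Gamma_L$.
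\end{proof}

Combining the theorem with~\eqref{eq:max}, we get the exact coefficient of the height.

\begin{corollary}\label{cor:height}
If $2\alpha_*$ is the length of the largest gap of the limit set, then
\[
\lim_{R\to\infty}\frac1{R^2}\max_{|x|\leq R}|u(x)|=\frac\tau2\tan\frac{\alpha_*}2.
\]
In particular, $u=o(|x|^2)$ if and only if $L=\Sp^1$.
\end{corollary}

\section{Intrinsic length estimates}\label{sec:length}

\noindent Let $d_\Sigma$ be the intrinsic distance of $\Sigma$. Straight segments only give a quadratic bound for it, so we will travel along the gradient lines of $v$, whose lengths are Euclidean. We will need the following fact, due to Manselli and Pucci~\cite{MaPu} and Daniilidis, Ley and Sabourau~\cite{DLS}.
\begin{itemize}
\item[(C)] There is a universal constant $C_0$ such that, for any smooth convex function $f:\R^2\to\R$, the length of each compact arc of an orbit of $-Df$ is at most $C_0$ times its diameter.
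\end{itemize}

\begin{lemma}\label{lem:coarse}
There is a universal constant $C_1$ such that
\[
|x-x_0|\leq d_\Sigma(x_0,x)\leq C_1W(x_0)^2|x-x_0|\qquad\text{for all }x_0,x\in\R^2.
\]
\end{lemma}

\begin{proof}
Only the second inequality needs a proof. Let $\wt v$ be the normalization of $v$ at $x_0$, let $\df\wt s^{\,2}=\wt W^2(|\df\wt x|^2-\df\wt v^2)$, and write $W_0=W(x_0)$. From~\eqref{eq:normalization} we get
\[
\wt W\geq W\bigl(W_0-|Y(x_0)|\bigr)\geq\frac W{2W_0},\qquad 0\leq\wt v(\wt x)\leq2W_0|x-x_0|,
\]
and then $|\wt x|\leq3W_0|x-x_0|$. The metric of $S$ is not changed by the normalization, so $\df s\leq2W_0\,\df\wt s$ by~\eqref{eq:metric}. It is therefore enough to join $\wt x$ and $0$ by a curve whose $\df\wt s$-length is at most $(2C_0+2)|\wt x|$.

Let $\gamma'=-D\wt v(\gamma)$ with $\gamma(0)=\wt x$. By convexity,
\[
(|\gamma|^2)'=-2\langle D\wt v(\gamma),\gamma\rangle\leq-2\wt v(\gamma)\leq0.
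\]
Hence $|\gamma|\leq|\wt x|$, and $\wt v(\gamma(T))\leq\frac1{2\tau}$ for some $T\geq0$. The $\df\wt s$-length of $\gamma|_{[0,T]}$ equals its Euclidean length, which is at most $2C_0|\wt x|$ by~(C). On the segment from $\gamma(T)$ to $0$ we have $\wt v\leq\frac1{2\tau}$ by convexity, so $\wt W\leq2$ by Lemma~\ref{lem:psi}. The $\df\wt s$-length of this segment is thus at most $2|\wt x|$.
\end{proof}

This lemma is already enough to compare intrinsic balls with cylinders. To get the exact constant, we have to find an almost shortest path along the bisector of each gap. As in~\cite{RR,Man13}, we will translate the surface and apply the maximum principle to the limit.

\begin{lemma}\label{lem:valley}
Let $b$ be the midpoint of a gap of $L$. There is a curve $p(s)$, defined for large $s$, along which $W$ is bounded and such that
\[
p(s)=sb+o(s),\qquad d_\Sigma(0,p(s))\leq s+o(s)\qquad\text{as }s\to\infty.
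\]
\end{lemma}

\begin{proof}
After a rotation we may assume that $b=(1,0)$, and we will denote the partial derivatives of $v$ by subscripts. If the gap has length $2\alpha$, then $V(1,0)=\cos\alpha$ and $V(1,\pm\epsilon)\geq\cos\alpha+\epsilon\sin\alpha$ for all $\epsilon>0$. Hence $v(s,\pm\epsilon s)>v(s,0)$ when $s$ is large, depending on $\epsilon$. It follows that the convex function $v(s,\cdot)$ has a minimum point $y(s)$ for large $s$, and that $y(s)=o(s)$. Let $p(s)=(s,y(s))$, so that $v_2(p(s))=0$.

Since $Dv(\R^2)\subset C$, we have $v_1\leq V(1,0)=\cos\alpha$ everywhere. On the other hand, convexity gives $v(0)\geq v(p(s))-s\,v_1(p(s))$, and $v(p(s))/s\to\cos\alpha$. Therefore
\[
Dv(p(s))\to(\cos\alpha,0),\qquad W(p(s))\to\frac1{\sin\alpha}.
\]

Given $s_n\to\infty$, let us consider the solutions $v(p(s_n)+\cdot)-v(p(s_n))$ of~\eqref{eq:pde}. By~\eqref{eq:growth}, their gradients stay uniformly away from the unit circle on each compact set. The equation is then locally uniformly elliptic, and the interior estimates in~\cite[Chapters~6 and~13]{GT} give a subsequence converging smoothly on compact sets to an entire solution $\bar v$. The derivative $\bar v_1$ solves the linear elliptic equation obtained by differentiating~\eqref{eq:pde}, which has no zeroth order term, and it attains its maximum $\cos\alpha$ at the origin. So $\bar v_1$ is constant and $\bar v_{11}=\bar v_{12}=0$. As $\bar v_2(0)=0$, equation~\eqref{eq:pde} gives $\bar v_{22}(0)=2\tau\sin\alpha$. The sequence $s_n$ was arbitrary, so
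\[
v_{12}(p(s))\to0,\qquad v_{22}(p(s))\to2\tau\sin\alpha>0.
\]
For large $s$ the minimum point $y(s)$ is thus non-degenerate, and hence unique and smooth in $s$, with $y'=-v_{12}/v_{22}\to0$. By~\eqref{eq:metric}, the speed of $p$ in $\Sigma$ is
\[
W\sqrt{1+(y')^2-v_1^2}=\sqrt{1+W^2(y')^2},
\]
which tends to $1$. Integrating it, we finish the proof.
\end{proof}

\begin{theorem}\label{thm:distance}
Let $\Sigma\subset\Nil(\tau)$ be an entire minimal graph with limit set $L$. Then
\[
\lim_{R\to\infty}\frac{d_\Sigma(0,Rx)}R=\delta_L(x)\qquad\text{for all }x\in\R^2.
\]
\end{theorem}

\begin{proof}
We begin with the upper bound. Any $x\neq0$ can be written as $x=x'+\ell\theta$ in one of the following ways:
\begin{itemize}
\item If $x\in\Gamma_L$, we take $x'=0$, $\ell=|x|$ and $\theta=x/|x|$.
\item Otherwise $x=sb+\ell\theta_\pm$ with $s>0$ and $\ell\geq0$, and we take $x'=sb$ and $\theta=\theta_\pm$.
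\end{itemize}
In both cases $\delta_L(x)=|x'|+\ell$, and $V$ is differentiable with gradient $\theta$ at $\sigma(t)=x-t\theta$ for $0\leq t<\ell$. Let $\gamma_R'=-Dv_R(\gamma_R)$ with $\gamma_R(0)=x$. Since $Dv_R$ is a monotone map,
\[
\tfrac12\bigl(|\gamma_R-\sigma|^2\bigr)'=-\langle Dv_R(\gamma_R)-\theta,\gamma_R-\sigma\rangle\leq|Dv_R(\sigma)-\theta|\,|\gamma_R-\sigma|.
\]
Thus $|\gamma_R(\ell)-x'|\leq\int_0^\ell|Dv_R(\sigma)-\theta|\,\df t$, which tends to zero by dominated convergence. The curve $R\gamma_R$ is tangent to $Dv$ and $|Dv|<1$, so the point $y_R=R\gamma_R(\ell)$ satisfies
\[
d_\Sigma(Rx,y_R)\leq R\ell,\qquad y_R=Rx'+o(R).
\]
In the first case, Lemma~\ref{lem:coarse} gives $d_\Sigma(0,y_R)=o(R)$. In the second case, we apply Lemma~\ref{lem:coarse} with base point $p(Rs)$, and Lemma~\ref{lem:valley} gives $d_\Sigma(0,y_R)\leq Rs+o(R)$. In either case $d_\Sigma(0,Rx)\leq R\,\delta_L(x)+o(R)$.

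The lower bound is clear when $\delta_L(x)=|x|$, so let us suppose that $x=s_0b+\ell_0\theta_\pm$ lies in a half-sector $Q_\pm$. Let $\Lambda$ be the lower limit of $d_\Sigma(0,Rx)/R$. There are $R_n\to\infty$, $\Lambda_n\to\Lambda$ and smooth curves $\gamma_n:[0,1]\to\R^2$ from $0$ to $x$ such that $R_n\gamma_n$ has constant speed $R_n\Lambda_n$ in $\Sigma$. The expression $\df s^2=|\df x|^2+\langle G,\df x\rangle^2$ shows that
\[
|\gamma_n'|\leq\Lambda_n,\qquad \bigl|(u_{R_n}\circ\gamma_n)'-\tau\langle J\gamma_n,\gamma_n'\rangle\bigr|\leq\frac{\Lambda_n}{R_n}.
\]
Up to a subsequence, $\gamma_n$ converges uniformly to a Lipschitz curve $\gamma$ of Euclidean length at most $\Lambda$, and $\gamma_n'\to\gamma'$ weakly. By Theorem~\ref{thm:cone},
\[
u_L(\gamma(t))=\tau\int_0^t\langle J\gamma,\gamma'\rangle\qquad\text{for all }t\in[0,1].
\]
In $Q_\pm$, the function $u_L$ is smooth and $Du_L-\tau Jx=-2\tau\ell J\theta_\pm\neq0$. Hence $\gamma'$ is parallel to $\theta_\pm$ at almost every time when $\gamma$ is in $Q_\pm$. Let $t_0$ be the last time at which $\gamma\notin Q_\pm$. The coordinate $s$ of $\gamma$ equals $s_0>0$ on $(t_0,1]$, and therefore $\gamma(t_0)=s_0b$. We conclude that $\Lambda\geq|s_0b|+|x-s_0b|=s_0+\ell_0$.
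\end{proof}

\section{Area estimates}\label{sec:area}

\noindent We will suppose that $u(0)=0$ after a vertical translation. Let $d_{cc}$ be the Carnot--Carath\'eodory distance, i.e., the infimum of $\int|\df x|$ over the curves on which $\vartheta=\df z-\tau\langle Jx,\df x\rangle$ vanishes, and let
\[
\rho_L(x)=d_{cc}\bigl(0,(x,u_L(x))\bigr).
\]
This function is positively $1$-homogeneous. The dilation $(x,z)\mapsto(Rx,R^2z)$ pulls the metric of $\Nil(\tau)$ back to $R^2(|\df x|^2+R^2\vartheta^2)$. It is well known that the distances of the metrics $|\df x|^2+R^2\vartheta^2$ increase to $d_{cc}$ as $R\to\infty$, uniformly on compact sets~\cite[Section~2.4]{CDPT}. So, if $d$ is the distance of $\Nil(\tau)$, Theorem~\ref{thm:cone} gives
\begin{equation}\label{eq:ambient}
\lim_{R\to\infty}\frac1R\,d\bigl(0,(Rx,u(Rx))\bigr)=\rho_L(x).
\end{equation}

\begin{theorem}\label{thm:area}
Let $\Sigma\subset\Nil(\tau)$ be an entire minimal graph with limit set $L$, whose gaps have lengths $2\alpha_i$. Then
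\begin{align*}
\lim_{R\to\infty}\frac{A_{\rm int}(R)}{R^3}&=\frac\tau3\,P(L),\\
\lim_{R\to\infty}\frac{A_{\rm ext}(R)}{R^3}&=\int_{\{\rho_L<1\}}w_L,\\
\lim_{R\to\infty}\frac{A_{\rm cyl}(R)}{R^3}&=\frac\tau3\Bigl(|L|+4\sum_i\tan\frac{\alpha_i}2\Bigr).
\end{align*}
The three limits are positive and finite. Furthermore, the first one is at most $\frac{2\pi\tau}3$ and the last one is at least $\frac{2\pi\tau}3$, and either equality holds if and only if $u=o(|x|^2)$.
\end{theorem}

\begin{proof}
Each of the three quotients has the form $\int_{\{\rho_R<1\}}w_R$, where $\rho_R(x)$ is, respectively,
\[
\tfrac1R\,d_\Sigma(0,Rx),\qquad \tfrac1R\,d\bigl(0,(Rx,u(Rx))\bigr),\qquad |x|.
\]
In all cases $\rho_R\geq|x|$. By Theorem~\ref{thm:distance} and~\eqref{eq:ambient}, $\rho_R$ converges pointwise to a positively $1$-homogeneous function $\rho$, which is $\delta_L$, $\rho_L$ or $|x|$. The set $\{\rho=1\}$ meets each ray at most once, so it has measure zero. Hence the characteristic function of $\{\rho_R<1\}$ converges in $L^1$ to that of $\{\rho<1\}$. As $w_R$ is uniformly bounded in the unit disk and converges weakly-$*$ to $w_L$, the quotient converges to $\int_{\{\rho<1\}}w_L$. The formulas now follow from~\eqref{eq:int} and~\eqref{eq:cyl}.

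The limits are finite by~\eqref{eq:rescaled}. They are positive because $A_{\rm int}\leq A_{\rm ext}\leq A_{\rm cyl}$ and $P(L)>0$. Finally, $|L|+2\sum_i\alpha_i=2\pi$, and $\sin\alpha<\alpha<2\tan\frac\alpha2$ for $0<\alpha<\pi$. This proves the two inequalities, with equality exactly when $L$ has no gaps. By Corollary~\ref{cor:height}, that is equivalent to $u=o(|x|^2)$.
\end{proof}

\begin{remark}
By the triangle inequality, the limits do not depend on the center of the balls or cylinders. If $L$ is an arc of length $\lambda\in(0,2\pi]$, then $P(L)=\lambda+2\sin\frac\lambda2$, so the intrinsic limit takes every value in $(0,\frac{2\pi\tau}3]$. It equals $\frac{2\pi\tau}3$ for the umbrella and $\frac{4\tau}3\sin\alpha$ for the translation invariant graphs of Section~\ref{sec:invariant}.
\end{remark}

Entire minimal graphs have negative Gauss curvature $K$ by a theorem of Manzano~\cite{Man19}. We can therefore differentiate the first formula in Theorem~\ref{thm:area}, and obtain a quantitative form of the infinite total curvature proved in~\cite{Man26}.

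\begin{corollary}\label{cor:curvature}
The intrinsic balls $B_R$ of an entire minimal graph in $\Nil(\tau)$ with limit set $L$ satisfy
\[
\lim_{R\to\infty}\frac1R\int_{B_R}|K|=2\tau P(L).
\]
\end{corollary}

\begin{proof}
The surface is complete, simply connected and negatively curved. So $A(R)=\Area(B_R)$ is smooth, and $A''(R)=2\pi+\int_{B_R}|K|$ by the Gauss--Bonnet formula. If $F(R)/R^k\to a$ for some $k\geq1$ and $F'$ is non-decreasing, then $F'(R)/R^{k-1}\to ka$. This is seen by comparing $F'(R)$ with the difference quotients over $[(1-\epsilon)R,R]$ and $[R,(1+\epsilon)R]$. We apply this remark to $A$ and then to $A'$.
\end{proof}

We end by going back to product spaces. Let $\Sigma'$ be an entire graph with constant mean curvature $H>0$ in $\E(\kappa,\tau_0)$, where $4H^2+\kappa=0$. By~\cite{Dan}, it is isometric to a minimal surface in $\Nil(\tau)$ with the same angle function, for $\tau=\sqrt{H^2+\tau_0^2}$. That surface is complete and transverse to the fibers, so it is an entire graph by~\cite{DH}, and Theorem~\ref{thm:area} applies to it.

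\begin{corollary}\label{cor:critical}
Let $\Sigma'\subset\E(\kappa,\tau_0)$ be an entire graph with constant mean curvature $H>0$ such that $4H^2+\kappa=0$. Then its intrinsic balls $B_R$ have exactly cubic area growth. More precisely, the following limit exists and satisfies
\[
0<\lim_{R\to\infty}\frac{\Area(B_R)}{R^3}\leq\frac{2\pi}3\sqrt{H^2+\tau_0^2}.
\]
For an entire graph with $H=\frac12$ in $\Hy^2\times\R$, it lies in $(0,\frac\pi3]$.
\end{corollary}

\end{document}
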